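\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\ga}{\alpha}
\newcommand{\set}[1]{\{#1\}}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\begin{document}

\title[Semimodular lattices of given order dimension]
{Constructing semimodular lattices\\ of given order dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semimodular lattice, order dimension, planar, join-distributive,
cover-preserving homomorphism.}
\subjclass[2020]{Primary: 06C10; Secondary: 06A07}

\begin{abstract}
From the direct product of $d$ chains, we construct in three steps all finite
semimodular lattices of order dimension at most $d$ in which every
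cover-preserving diamond has a doubly irreducible atom. For $d=2$, these are
all the planar semimodular lattices; for $d\ge 3$, the condition on diamonds
cannot be dropped. For an arbitrary finite semimodular lattice, the order
dimension is the least number of chains from which it arises by a
cover-preserving meet-homomorphism followed by a cover-preserving
join-homomorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
By a classical result of R.\,P. Dilworth \cite{Di50}, a finite distributive
lattice of order dimension $d$ is a cover-preserving sublattice of a direct
product of $d$ chains. G.~Gr\"atzer and E.~Knapp \cite{GK07} found a
semimodular counterpart for $d=2$, that is, for planar lattices. They start
with the product of two chains, remove corners, apply a cover-preserving
join-homomorphism, and add ``eyes''; every planar semimodular lattice arises
in this way.

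G.~Cz\'edli and E.\,T. Schmidt took this result in two directions. In the
plane, they refined it to descriptions by forks \cite{CS12} and by
permutations \cite{CS13}. Outside the plane, they proved in \cite{CS08} that
every finite semimodular lattice $L$ is a cover-preserving join-homomorphic
image of the product of $w(L)$ chains, where $w(L)$ is the width of the
ordered set of join-irreducible elements. However, $w(L)$ is not controlled
by the order dimension. K.~Knauer and W.\,T. Trotter \cite{KT23} gave, in dual
form, semimodular lattices without diamonds that have order dimension $3$ and
arbitrarily large $w(L)$.

The aim of this paper is to get by with as many chains as the order
dimension. Call a semimodular lattice \emph{slimmable} if each of its
cover-preserving diamonds has a doubly irreducible atom. All planar
semimodular lattices and all join-distributive lattices are slimmable. We
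prove that a slimmable lattice can be obtained from $d$ chains by the three
steps above exactly when its order dimension is at most~$d$
(Theorem~\ref{T:main}). The case $d=2$ is the theorem of \cite{GK07}, and for
the lattices of \cite{KT23} three chains replace an unbounded number.

One would like to have this for all semimodular lattices, but that is false:
in dimension $3$, no bounded number of chains will do
(Theorem~\ref{T:negative}). There are two substitutes, both valid for every
finite semimodular lattice. Theorem~\ref{T:expansion} describes the exact
number of chains needed for the first two steps. Theorem~\ref{T:twohom} shows
that the order dimension is again the exact number of chains if corners and
eyes are replaced by one cover-preserving meet-homomorphism.

For join-distributive lattices, our first two steps have been studied
separately. H.~Abels \cite{Ab91} characterized these lattices as the
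cover-preserving join-subsemilattices of finite distributive lattices. The
first step alone leads to the lattice dimension, and the second alone to the
convex dimension of P.\,H. Edelman, R.\,E. Jamison, and M.\,E. Saks
\cite{EJ85,ES88}. Both are upper bounds for the order dimension; see
D.~Eppstein \cite{Ep08}. What we add is that the two steps together attain it.

\subsection*{Notation}
All lattices are finite. For the basic facts on semimodularity, see M.~Stern
\cite{St99}. We write $x\preceq y$ if $y$ covers or equals $x$. The sets
$J(L)$ and $M(L)$ consist of the elements with exactly one lower cover and
exactly one upper cover, respectively. The lower cover of $p\in J(L)$ is
$p_*$. A map is \emph{cover-preserving} if it preserves $\preceq$. A
\emph{diamond} always means a cover-preserving sublattice $M_3$. A semimodular
lattice without diamonds is \emph{join-distributive}; equivalent definitions
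are collected in \cite[Proposition 2.1]{Cz12}.

The \emph{order dimension} $\dim L$ is the least $d$ such that $L$ has an
order-embedding into a product of $d$ chains. Equivalently, it is the least
$d$ such that the order of $L$ is the intersection of $d$ linear extensions
$\le_1,\dots,\le_d$, called a \emph{realizer}. A lattice is planar if and only
if its order dimension is at most $2$; see \cite{BFR72,KR75}.

A \emph{$d$-grid} is a direct product of $d$ finite chains, regarded as an
interval $[0,g]$ of~$\mathbb Z^d$. The unit vectors are $\eps_1,\dots,\eps_d$.

\section{Corners}\label{S:corners}

\begin{definition}
A \emph{corner} of a lattice is a join-irreducible element, other than $1$,
none of whose upper covers is join-irreducible.
\end{definition}

Corners are removed one at a time, each being a corner of the lattice that
remains at that moment. The next lemma describes the result; for
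antimatroids, compare~\cite{Ep08}.

\begin{lemma}\label{L:corners}
Let $K$ be a semimodular lattice and let $S\subseteq K$ be a join-closed
subset containing $0$ and $1$. The following conditions are equivalent:
\begin{enumeratei}
\item every covering pair of $S$ is a covering pair of $K$;
\item every nonzero element of $S$ covers, in $K$, an element of $S$;
\item $S$ is obtained from $K$ by removing corners.
\end{enumeratei}
If they hold, then $S$ is a semimodular lattice.
\end{lemma}

\begin{proof}
Clearly, $S$ is a lattice and (i) implies (ii). Assume (ii) and let $x<y$
in~$S$. There is a chain $0=y_0\prec\dots\prec y_k=y$ of covers of $K$ that
lies in $S$. The elements $x\vee y_s$ lie in $S$ and lead from $x$ to $y$, and
$x\vee y_{s-1}\preceq x\vee y_s$ in $K$. This proves~(i). Since $S$ has the
joins and the covers of $K$, it is semimodular.

Let $S$ satisfy (i) and let $c$ be a corner of $S$. Then $S-\set{c}$ is
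join-closed. It satisfies~(ii), because every upper cover of $c$ has another
lower cover in $S$. So (iii) implies (ii), by induction.

Finally, let $S\subsetneq S'$ be two subsets as in the lemma, both satisfying
(i). Since $S$ is join-closed, $J(S')-S$ is not empty; let $c$ be a maximal
element of this set. Suppose that an upper cover $y$ of $c$ in $S'$ belongs to
$J(S')$. Then $y\in S$ by maximality, and so $c$, its only lower cover in
$S'$, is in $S$ by (ii), a contradiction. Hence $c$ is a corner of~$S'$ and
$S\subseteq S'-\set{c}$. Starting with $S'=K$ and repeating this step, we
get~(iii).
\end{proof}

We call such an $S$ a \emph{trimming} of $K$. A diamond of $S$ is a diamond
of $K$, so every trimming of a distributive lattice is join-distributive.

In the plane, we get back the corners of \cite{GK07}:

\begin{lemma}\label{L:planecorners}
A trimming $S$ of a $2$-grid is a sublattice, hence a planar distributive
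lattice, and the corners of $S$ are doubly irreducible.
\end{lemma}

\begin{proof}
Let $x,y\in S$ with $x_1<y_1$ and $x_2>y_2$. A maximal chain of $S$ from $0$
to $y$ contains a point $(x_1,s)$ with $s\le y_2$. One from $0$ to $x$
contains a point $(r,y_2)$ with $r\le x_1$. The join of these two points is
$x\wedge y$, so $S$ is a sublattice.

If a corner $c$ had two upper covers, then both would be join-reducible, so
$c+\eps_1-\eps_2$ and $c-\eps_1+\eps_2$ would be in $S$. Their meets with $c$
would be two distinct lower covers of $c$.
\end{proof}

\section{Slimming}\label{S:slimming}
An \emph{eye} is a doubly irreducible atom of a diamond. So a semimodular
lattice is slimmable if each of its diamonds contains an eye as an atom.

\begin{definition}
A \emph{cell} of a semimodular lattice $S$ is an interval $[x,t]$ such that
$x$ has at least two upper covers and $t$ covers all of them. To \emph{add
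eyes} to $S$ is to insert, into some of its cells $[x,t]$, finitely many new
elements with unique lower cover $x$ and unique upper cover $t$.
\end{definition}

A cell is determined by its zero. In a planar semimodular lattice without
diamonds, these cells are the $4$-cells of \cite{GK07}.

\begin{lemma}\label{L:addeyes}
Adding eyes to a semimodular lattice $S$ yields a semimodular lattice~$L$.
\end{lemma}

\begin{proof}
The join of a new element of $[x,t]$ with an element $y\in S$ incomparable to
it is $t\vee y$. The join of incomparable new elements of $[x,t]$ and
$[x',t']$ is $t\vee t'$. So $L$ is a lattice, and it contains $S$ as a
cover-preserving sublattice.

Let $a\ne b$ cover $y$ in $L$; then $y\in S$. If $a,b\in S$, then $a\vee b$
covers both. Otherwise, $y$ is the zero of a cell, and the unit of this cell
covers both. For a finite lattice, this condition implies semimodularity.
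\end{proof}

\begin{lemma}\label{L:slimming}
Every slimmable lattice $L$ is obtained by adding eyes to a join-distributive
sublattice of the same length.
\end{lemma}

\begin{proof}
Let $e$ be an eye, with $x\prec e\prec t$. If $a\neq e$ covers $x$, then
$a\vee e$ covers $a$ and~$e$, so it equals $t$. Thus $[x,t]$ is a cell. The
sublattice $L-\set{e}$ is cover-preserving and slimmable, and $[x,t]$ is one
of its cells.

We continue removing eyes until we reach a sublattice $S$ without diamonds.
Observe that the zero and the unit of a cell are not eyes. If an atom of a
cell is an eye, then its diamond lies in that cell, so at least two atoms
survive its removal. Therefore, every cell from which we removed an eye is
still a cell of $S$, and $L$ is obtained by adding eyes to these cells.
\end{proof}

The following fact is well known for planar diagrams.

\begin{lemma}\label{L:planar}
A semimodular lattice of order dimension at most $2$ is slimmable.
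\end{lemma}

\begin{proof}
Let $\le_1,\le_2$ be a realizer. Take a diamond with unit $t$ and atoms
$a<_1b<_1c$; then $c<_2b<_2a$. Suppose that $y>b$ but $y\ngeq t$. Then
$y\ngeq a$ and $y\ngeq c$. Since $a<_1y$ and $c<_2y$, it follows that
$y<_2a<_2t$ and $y<_1c<_1t$. So $b<y<t$, which is impossible. Hence $t$ is the
only upper cover of $b$. Dually, $b$ has only one lower cover.
\end{proof}

\section{Coordinates}\label{S:coordinates}
The link between order dimension and our construction is a special kind of
order-embedding into a grid.

\begin{definition}\label{D:detect}
An isotone map $\gamma\colon L\to\mathbb Z$ \emph{detects} the covering pair
$x\prec a$ if, for every $y\ge x$,
\[
   \gamma(y)>\gamma(x)\quad\text{if and only if}\quad y\ge a.
\]
A \emph{$d$-coordinate system} of $L$ is an isotone map
$\ga=(\ga_1,\dots,\ga_d)\colon L\to\mathbb Z^d$ with $\ga(0)=0$ such that every
covering pair of $L$ is detected by some $\ga_i$.
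\end{definition}

\begin{lemma}\label{L:embedding}
A coordinate system $\ga$ is an order-embedding. If $a\neq b$ both cover~$x$,
then no $\ga_i$ detects both $x\prec a$ and $x\prec b$.
\end{lemma}

\begin{proof}
Let $y\nleq z$. Put $x=y\wedge z$, choose $a$ with $x\prec a\le y$, and let
$\ga_i$ detect $x\prec a$. Since $z\ge x$ and $z\ngeq a$, we have
$\ga_i(z)=\ga_i(x)<\ga_i(a)\le\ga_i(y)$. So $\ga(y)\nleq\ga(z)$. For the
second statement, if $\ga_i$ detects $x\prec a$, then $\ga_i(b)=\ga_i(x)$.
\end{proof}

A coordinate system leaves room for any number of eyes:

\begin{lemma}\label{L:eyedim}
Let the semimodular lattice $S$ have a $d$-coordinate system $\ga$. If $L$ is
obtained from $S$ by adding eyes, then $\dim L\le d$.
\end{lemma}

\begin{proof}
We extend $\ga$ to a map $L\to\mathbb R^d$. Let $e_1,\dots,e_k$ be the eyes
added to the cell $[x,t]$, and let $h$ be the height of $x$. Choose distinct
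upper covers $a,b\in S$ of $x$, and let $\ga_i$ and $\ga_j$ detect $x\prec a$
and $x\prec b$, respectively. By Lemma~\ref{L:embedding}, $i\ne j$. Since
$t=a\vee b$, for $y\in S$ with $y\ge x$ we have
\begin{equation}\label{E:cell}
   y\ge t\quad\text{if and only if}\quad
   \ga_i(y)>\ga_i(x)\text{ and }\ga_j(y)>\ga_j(x).
\end{equation}
Choose real numbers $\lambda_1<\dots<\lambda_k$ and $\mu_1>\dots>\mu_k$ in the
open interval $(2^{-h-1},2^{-h})$, and define
\[
   \ga(e_s)=\ga(x)+\lambda_s\eps_i+\mu_s\eps_j .
\]

Let $e$ be one of these eyes and let $y\in S$. As $\ga(y)$ is an integer
vector, $\ga(y)\le\ga(e)$ is equivalent to $\ga(y)\le\ga(x)$, that is, to
$y\le e$. By \eqref{E:cell}, $\ga(e)\le\ga(y)$ is equivalent to $t\le y$,
that is, to $e\le y$.

Now let $e'\ne e$ be an eye added to the cell $[x',t']$. If $e<e'$, then
$t\le x'$, and so $\ga(e)\le\ga(e')$. Conversely, let $\ga(e)\le\ga(e')$.
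Taking integer parts, we get $x\le x'$. The choice of the $\lambda_s$ and
$\mu_s$ excludes $x=x'$. So $x'$ has height greater than $h$, and all
fractional parts of $\ga(e')$ are less than $2^{-h-1}$. This forces
$\ga_i(x')>\ga_i(x)$ and $\ga_j(x')>\ga_j(x)$. By \eqref{E:cell}, $t\le x'$,
that is, $e<e'$.
\end{proof}

Next we find coordinates for a join-distributive lattice. For $p\in J(L)$, let
\[
   W_p=\set{y\in L : y\ge p_*,\ y\ngeq p}.
\]
For a covering pair $x\prec a$, let $p$ be a minimal element with $p\le a$ and
$p\nleq x$. Then $p\in J(L)$, $x\in W_p$, and $a=x\vee p$. We say that $p$
\emph{represents} $x\prec a$. In this case,
\begin{equation}\label{E:represent}
   \text{for }y\ge x,\quad y\ngeq a\quad\text{if and only if}\quad y\in W_p.
\end{equation}

The next lemma is known. It is the dual of the description of critical pairs
in a convex geometry; see J.\,E. Beagley \cite{Be13} and also \cite{KT23}.

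\begin{lemma}\label{L:critical}
Let $L$ be a join-distributive lattice and let $p\in J(L)$. Then $W_p$ has a
largest element $m_p$, and $W_p\cap M(L)=\set{m_p}$. Moreover, $|M(L)|$ is the
length of~$L$.
\end{lemma}

\begin{proof}
For $x\in W_p$, the element $x\vee p$ covers $x$, and every other upper cover
of $x$ lies in $W_p$. So $W_p\cap M(L)$ is the set of maximal elements of
$W_p$.

Suppose that there is more than one. Choose $x\in W_p$ maximal with respect to
lying below two distinct maximal elements, say, $m$ and $m'$. Let
$x\prec a\le m$ and $x\prec b\le m'$. By the choice of $x$, the only maximal
element of $W_p$ above $a$ is $m$, and the only one above $b$ is $m'$. Hence
$a\ne b$ and $a\vee b\notin W_p$. So $a$, $b$, and $x\vee p$ are the atoms of
a diamond with unit $a\vee b$, a contradiction.

By \eqref{E:represent}, if $x\prec a$, then exactly one member of $M(L)$ is
above $x$ but not above~$a$. Counting along a maximal chain gives the last
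statement.
\end{proof}

\begin{lemma}\label{L:jdcoordinates}
Let $L$ be a join-distributive lattice of length $n$. If $\dim L\le d$, then
$L$ has a $d$-coordinate system with values in $\set{0,\dots,n}^d$.
\end{lemma}

\begin{proof}
Let $\le_1,\dots,\le_d$ be a realizer. For each $i$, list $M(L)\cup\set{1}$ as
\[
   m_{i,0}<_i m_{i,1}<_i\dots<_i m_{i,n}=1,
\]
and let $\ga_i(x)$ be the least $s$ with $x\le m_{i,s}$. Then $\ga_i$ is
isotone and $\ga_i(0)=0$.

Let $p$ represent $x\prec a$. Since $p\nleq m_p$, there is an $i$ with
$m_p<_ip$. Write $m_p=m_{i,s}$. If $r<s$, then $m_{i,r}<_ip$, so
$m_{i,r}\ngeq p$. Also, $m_{i,r}\notin W_p$ by Lemma~\ref{L:critical}.
Therefore, $m_{i,r}\ngeq p_*$.

It follows that every $y\ge x$ satisfies $\ga_i(y)\ge s$, with equality
exactly when $y\le m_p$, that is, when $y\in W_p$. In particular,
$\ga_i(x)=s$. By \eqref{E:represent}, $\ga_i$ detects $x\prec a$.
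\end{proof}

\section{The Expansion Theorem}\label{S:expansion}
In this section, $L$ is an arbitrary semimodular lattice. We first read off
coordinates from a representation of $L$.

\begin{lemma}\label{L:necessary}
Let $K$ be a trimming of a $d$-grid and let $\gf$ be a join-homomorphism of
$K$ onto $L$. Then $L$ has a $d$-coordinate system.
\end{lemma}

\begin{proof}
Let $\ga(y)$ be the largest element of $\gf^{-1}(y)$. Then $\ga$ is isotone,
and for $u\in K$, the inequalities $\gf(u)\le y$ and $u\le\ga(y)$ are
equivalent.

Let $x\prec a$. Choose an upper cover $v$ of $\ga(x)$ in $K$ with
$v\le\ga(a)$. Then $v=\ga(x)+\eps_i$ for some $i$, and $\gf(v)=a$ by the
maximality of $\ga(x)$. For $y\ge x$, we have $y\ge a$ if and only if
$v\le\ga(y)$, that is, $\ga_i(y)>\ga_i(x)$. So $x\mapsto\ga(x)-\ga(0)$ is a
coordinate system.
\end{proof}

For the converse, fix a $d$-coordinate system $\ga$ of $L$ and let $G$ be the
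grid $[0,\ga(1)]$. Call $u\in G$ \emph{regular} if there is an element
$\gf(u)\in L$, necessarily unique, such that
\[
   u\le\ga(y)\quad\text{if and only if}\quad\gf(u)\le y,
   \qquad\text{for all }y\in L.
\]
By Lemma~\ref{L:embedding}, $\ga(x)$ is regular and $\gf(\ga(x))=x$. If $u$
and $v$ are regular, then so is $u\vee v$, and
$\gf(u\vee v)=\gf(u)\vee\gf(v)$.

A \emph{path} is a chain $0=v_0\prec v_1\prec\dots\prec v_k$ of covers of $G$
whose members are regular and satisfy $\gf(v_{s-1})\preceq\gf(v_s)$ for
$1\le s\le k$. Let $K$ be the union of all paths.

\begin{lemma}\label{L:onto}
$\ga(x)\in K$ for every $x\in L$.
\end{lemma}

\begin{proof}
We have $\ga(0)=0\in K$. Let $\ga(x)\in K$, let $x\prec a$, and let $\ga_i$
detect this pair. Then $\ga(x)+\eps_i\le\ga(a)$. Take any $u$ in the interval
$[\ga(x)+\eps_i,\ga(a)]$. If $u\le\ga(y)$, then $y\ge x$ by
Lemma~\ref{L:embedding} and $\ga_i(y)>\ga_i(x)$, so $y\ge a$. Conversely,
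$y\ge a$ implies $u\le\ga(y)$. Thus $u$ is regular and $\gf(u)=a$. So a path
ending at $\ga(x)$ can be continued by any maximal chain of this interval,
and $\ga(a)\in K$.
\end{proof}

\begin{lemma}\label{L:sufficient}
$K$ is a trimming of $G$, and $\gf$ is a cover-preserving join-homomorphism of
$K$ onto $L$.
\end{lemma}

\begin{proof}
Let $u,v\in K$ and let $v_0,\dots,v_k=v$ be a path. The elements $u\vee v_s$
are regular. Since $G$ and $L$ are semimodular,
\[
   u\vee v_{s-1}\preceq u\vee v_s
   \quad\text{and}\quad
   \gf(u\vee v_{s-1})\preceq\gf(u\vee v_s).
\]
So, after deleting repetitions, these elements continue a path ending at $u$
to a path ending at $u\vee v$. Hence $K$ is join-closed. It contains $0$ and
$\ga(1)$, and it satisfies condition (ii) of Lemma~\ref{L:corners} by
definition. So it is a trimming.

If $u\prec v$ in $K$, then each $u\vee v_s$ is $u$ or $v$, and the displayed
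relations give $\gf(u)\preceq\gf(v)$. We already know that $\gf$ preserves
joins, and it is onto by Lemma~\ref{L:onto}.
\end{proof}

Lemmas~\ref{L:corners}, \ref{L:necessary}, and \ref{L:sufficient} together
give the following result.

\begin{theorem}[Expansion Theorem]\label{T:expansion}
A semimodular lattice $L$ can be obtained from a $d$-grid by removing corners
and applying a cover-preserving join-homomorphism if and only if $L$ has a
$d$-coordinate system $\ga$. The grid can be taken to be $[0,\ga(1)]$.
\end{theorem}

By Lemmas~\ref{L:embedding} and \ref{L:jdcoordinates}, for a join-distributive
lattice this condition says that $\dim L\le d$. In this case, the corners can
also be removed last:

\begin{theorem}\label{T:reverse}
A join-distributive lattice $L$ satisfies $\dim L\le d$ if and only if it is
isomorphic to a trimming of a join-distributive lattice $K$ with $w(K)\le d$.
\end{theorem}

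\begin{proof}
If $w(K)\le d$, partition $J(K)$ into $d$ chains by \cite{Di50}. Counting the
members of each chain below a given element embeds $K$ into a $d$-grid. So
every trimming of $K$ has order dimension at most $d$.

Conversely, let $\le_1,\dots,\le_d$ be a realizer of $L$. Let $K$ consist of
the sets $I_1\cup\dots\cup I_d$, where $I_i$ is an initial segment, possibly
empty, of $M(L)$ under $\le_i$. Shortening the segments one element at a time,
we see that $K$ is a trimming of the Boolean lattice of all subsets of $M(L)$.
So $K$ is join-distributive. Its join-irreducible elements are initial
segments, whence $w(K)\le d$. For $x\in L$, let
\[
   \sigma(x)=\set{m\in M(L): x\nleq m}
   =\bigcup_{i=1}^d\set{m\in M(L): m<_ix}\in K .
\]
The map $\sigma$ is one-to-one and preserves $0$, $1$, and joins. By
\eqref{E:represent} and Lemma~\ref{L:critical}, $x\prec a$ implies that
$|\sigma(a)-\sigma(x)|=1$. So $\sigma(L)$ is a trimming of $K$.
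\end{proof}

In the language of \cite{ES88,Ep08}, the order dimension of an antimatroid is
the least convex dimension of an antimatroid that contains it and has the
same ground set. The lattices $K$ are described by $d-1$ permutations; see
\cite{EJ85,Cz12}.

\section{Examples}\label{S:examples}
In the plane, the removal of corners can be absorbed into the
join-homomorphism, by \cite{CS08}. In dimension $3$, it cannot. Following
\cite{KT23}, consider
\[
   \set{u\in[0,(n,n,1)] : u_3=0\text{ or }u_1+u_2\ge n}.
\]
This is a trimming of a $3$-grid, and the $n+1$ elements $(r,n-r,1)$ form an
antichain of join-irreducible elements. A join-homomorphic image of a $d$-grid
is join-generated by $d$ chains, so here it would require $d\ge n+1$.

Now we turn to lattices that are not slimmable. One might hope to reach them
by allowing eyes in cells of higher dimension. To cover this possibility too,
call a trimming $S$ of a semimodular lattice $L$ a \emph{frame} of $L$ if
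every element of $L$ lies in an interval $[x,x^+]$, where $x\in S$ and $x^+$
is the join of $x$ and its upper covers in $S$. If $L$ is obtained from $S$
by adding eyes, then $S$ is a frame of $L$.

\begin{theorem}\label{T:negative}
For every $k\ge 3$, there are semimodular lattices $L_k$ and $N_k$ of order
dimension $3$ that cannot be obtained from a product of fewer than $k$ chains
by removing corners, applying a cover-preserving join-homomorphism, and
adding eyes. Moreover,
\begin{enumeratei}
\item the only frame of $L_k$ is $L_k$ itself;
\item every element of $N_k$ has at most four upper covers.
\end{enumeratei}
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9,
   el/.style={circle,draw,fill=white,inner sep=1.6pt}]
\node[el,label=below:{$0$}] (o) at (0,0) {};
\node[el,label=left:{$a_1$}] (a1) at (-1.5,1) {};
\node[el,label=right:{$a_2$}] (a2) at (0,1) {};
\node[el,label=right:{$a_3$}] (a3) at (1.5,1) {};
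\node[el,label=left:{$b_1$}] (b1) at (-2.3,2) {};
\node[el,label=left:{$b_2$}] (b2) at (-0.8,2) {};
\node[el,label=right:{$c$}] (c) at (0.7,2) {};
\node[el,label=right:{$b_3$}] (b3) at (2.3,2) {};
\node[el,label=above:{$1$}] (t) at (0,3) {};
\draw (o)--(a1)--(b1)--(t) (o)--(a2)--(b2)--(t) (o)--(a3)--(b3)--(t)
      (a1)--(c) (a2)--(c) (a3)--(c)--(t);
\end{tikzpicture}
\caption{The lattice $L_3$.}\label{Fi:L3}
\end{figure}

\begin{proof}
Both lattices will have diamonds but no eyes. By Lemma~\ref{L:planar}, their
order dimension is then at least $3$. Also, the last step of the construction
must be empty, so by Theorem~\ref{T:expansion} it suffices to show that every
coordinate system has at least $k$ coordinates.

Let $M_k$ be the lattice of length $2$ with $k$ atoms and let $C_2=\set{0,1}$.
We obtain $L_k$ from $M_k\times C_2$ by removing the corner $(0,1)$. It is
semimodular, and $\dim L_k\le\dim M_k+1=3$. Its covering pairs are given by
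\[
   0\prec a_r\prec c\prec 1,\qquad a_r\prec b_r\prec 1
   \qquad(1\le r\le k);
\]
see Figure~\ref{Fi:L3}. All diamonds lie in $[0,c]$, and each $a_r$ has two
upper covers, so there are no eyes. By Lemma~\ref{L:embedding}, the $k$ pairs
$0\prec a_r$ require $k$ coordinates.

Let $S$ be a frame of $L_k$ and let $b_r\in[x,x^+]$ with $x\in S$. Since
$0^+\le c$, either $x=b_r$, or $x=a_r$ and $b_r$ is an upper cover of $x$ in
$S$. In both cases, $b_r\in S$, and so $a_r\in S$. Thus $S=L_k$.

To define $N_k$, start with the grid $[0,(k,k)]$. For $0\le r<k$, add one eye
$e_r$ to the cell with zero $x_r=(r,k-1-r)$. The resulting lattice $P$ is
semimodular and $\dim P=2$, by Lemmas~\ref{L:addeyes} and \ref{L:eyedim}. Let
$N_k=P\times C_2$. Then $\dim N_k\le 3$ and (ii) holds. An element $(x,0)$ is
meet-irreducible only if $x=1$, and then it is join-reducible; the dual holds
for $(x,1)$. So $N_k$ has no eyes.

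Identify $P$ with $P\times\set{0}$. Suppose that an isotone map $\gamma$
detects both $x_r\prec e_r$ and $x_s\prec e_s$, where $r<s$. Let
$y=(s,k-1-r)$ and $z=(s,k-r)$. Both are above $x_r$ and $x_s$. Neither is
above $e_s$, so $\gamma(y)=\gamma(x_s)=\gamma(z)$. But $z\ge e_r$ and
$y\ngeq e_r$, so $\gamma(y)=\gamma(x_r)<\gamma(z)$, a contradiction. Again,
$k$ coordinates are required.
\end{proof}

\section{Arbitrary diamonds}\label{S:arbitrary}
The obstacle in Theorem~\ref{T:negative} is that the first two steps cannot
produce an element with more than $d$ upper covers, and more generally, they
need a separate chain for each of many conflicting covering pairs. It
disappears if we pass through a lower semimodular lattice. The closure system
in the next proof is the convex geometry generated by $d$ linear orders, as in
\cite{EJ85}.

\begin{theorem}\label{T:twohom}
Let $L$ be a semimodular lattice. Then $\dim L\le d$ if and only if there are
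a $d$-grid $G$, a lattice $A$, and surjective maps
\[
   G\overset{\theta}{\longrightarrow}A\overset{\gf}{\longrightarrow}L
\]
such that $\theta$ is a cover-preserving meet-homomorphism and $\gf$ is a
cover-preserving join-homomorphism. The chains of $G$ can be taken to have
length $|J(L)|$.
\end{theorem}

\begin{proof}
Assume that the maps exist. Taking largest preimages under $\gf$ embeds the
ordered set $L$ into $A$, and taking least preimages under $\theta$ embeds $A$
into $G$. So $\dim L\le d$.

Conversely, let $\le_1,\dots,\le_d$ be a realizer and let
$G=\set{0,\dots,|J(L)|}^d$. Let $I_i(s)$ consist of the first $s$ elements of
$J(L)$ under $\le_i$, and define
\[
   \theta(u)=I_1(u_1)\cap\dots\cap I_d(u_d).
\]
Then $\theta(u\wedge v)=\theta(u)\cap\theta(v)$. So $A=\theta(G)$ is a lattice
under inclusion and $\theta$ is a meet-homomorphism. If $u\prec v$, then
$\theta(v)-\theta(u)$ has at most one element, so $\theta$ is
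cover-preserving. Every member of $A$ is a down-set of $J(L)$.

For $x\in L$, the set
\[
   J_x=\set{p\in J(L): p\le x}=\bigcap_{i=1}^d\set{p\in J(L): p\le_ix}
\]
belongs to $A$. Define $\gf(X)=\bigvee X$ for $X\in A$. Then $\gf(J_x)=x$, so
$\gf$ is onto. Since $\gf(X)\le x$ is equivalent to $X\subseteq J_x$ and
$J_x\in A$, the map $\gf$ preserves joins.

Let $X\prec Y$ in $A$. Write $X=\theta(u)$ and $Y=\theta(v)$; replacing $u$ by
$u\wedge v$, we may assume that $u\le v$. Along a maximal chain of $[u,v]$,
the map $\theta$ takes only the values $X$ and $Y$. Hence $Y=X\cup\set{p}$ for
a single $p$. As $Y$ is a down-set, every join-irreducible element below
$p_*$ is in $X$, so $p_*\le\gf(X)$. By semimodularity,
\[
   \gf(X)=\gf(X)\vee p_*\preceq\gf(X)\vee p=\gf(Y). \qedhere
\]
\end{proof}

For instance, if $L=M_k$ and $d=2$, then $A$ is the lattice of intervals of a
$k$-element chain, and $\gf$ sends all intervals with at least two elements
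to $1$.

\section{Conclusion}\label{S:conclusion}
We can now assemble the construction.

\begin{theorem}\label{T:main}
Apply the following three steps to a direct product of $d$ finite chains:
\begin{enumerate}[\upshape (1)]
\item Remove some corners, one at a time.
\item Pass to the image under a cover-preserving join-homomorphism.
\item Add eyes to some of the cells.
\end{enumerate}
The result is always a semimodular lattice of order dimension at most $d$.

Conversely, every slimmable semimodular lattice $L$ with $\dim L\le d$ is
obtained in this way. The chains can be chosen no longer than $L$, and the
lattices produced by steps \textup{(1)} and \textup{(2)} can be chosen
join-distributive.
\end{theorem}

\begin{proof}
Step (1) preserves semimodularity by Lemma~\ref{L:corners}, and step (3) does
by Lemma~\ref{L:addeyes}. For step (2), we use \cite[Lemma 16]{GK07}: the
image of a finite semimodular lattice under a surjective cover-preserving
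join-homomorphism is semimodular. After step~(2), we have a $d$-coordinate
system by Lemma~\ref{L:necessary}. So the final lattice has order dimension at
most $d$ by Lemma~\ref{L:eyedim}.

Conversely, let $L$ be slimmable of length $n$, with $\dim L\le d$. By
Lemma~\ref{L:slimming}, $L$ arises by step (3) from a join-distributive
sublattice $S$ of length $n$. Since $\dim S\le d$,
Lemma~\ref{L:jdcoordinates} provides a $d$-coordinate system of $S$ with
values in $\set{0,\dots,n}^d$. By Theorem~\ref{T:expansion}, $S$ arises by
steps (1) and (2) from $d$ chains of length at most $n$. Step~(1) yields a
trimming of a grid, which is join-distributive.
\end{proof}

\begin{corollary}
The least number of chains from which a slimmable semimodular lattice can be
obtained by steps \textup{(1)--(3)} is its order dimension.
\end{corollary}

For $d=2$, Lemmas~\ref{L:planecorners} and \ref{L:planar} turn
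Theorem~\ref{T:main} into the theorem of Gr\"atzer and Knapp. For $d\ge3$, the
word ``slimmable'' cannot be omitted, by Theorem~\ref{T:negative}.

Theorem~\ref{T:twohom} needs no such hypothesis, but it is a representation
rather than a construction: its two maps do not by themselves guarantee that
the result is semimodular. We have no construction of all semimodular lattices
of order dimension at most $d$ from boundedly many chains that preserves
semimodularity at every step. One candidate is to add the eyes first. Is there
a function $f$ such that every semimodular lattice of order dimension at most
$d$ arises by steps (1) and (2) from a semimodular lattice having an
$f(d)$-grid as a frame? For $L_k$ and $N_k$, a $3$-grid suffices.

\end{document}
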